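\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{Pointwise inference for continuous-time event counting network models under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krei{\ss}, Mammen and Polonik proved asymptotic normality of a local likelihood estimator in a Cox-type model for dynamic networks, assuming that pairs of actors are exchangeable and asymptotically uncorrelated. We show that no assumption on the dependence is needed once a correction term is added to the estimator. The corrected estimator is asymptotically normal at every interior time point and for every bandwidth up to the optimal order, for arbitrary predictable covariates whose information matrix has the right order of magnitude. Its bias is deterministic and does not involve the network, and the correction is negligible whenever the information is locally stable. Without the correction the statement is false. For bounded designs we determine how the error of the normal approximation can then be distributed over times and bandwidths: up to constants, the only constraint is a Carleson condition.
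\end{abstract}

\section{Introduction}

Interactions among $n$ actors, such as messages or bike rides, can be recorded by one counting process for each pair. In the model of Krei{\ss}, Mammen and Polonik \cite{KMP}, the intensity of an active pair is log-linear in its covariates, with a coefficient $\theta_0(t)$ that changes over time. Their Theorem 2.1 states that the kernel-weighted maximum likelihood estimator of $\theta_0(t_0)$ is asymptotically normal as the network grows.

The model lets covariates depend on the past of the whole network, but the theorem restricts this freedom. Its Assumptions (A1), (A6) and (A7) require that all pairs have the same law and that disjoint pairs become uncorrelated at a specified rate. This forces a deterministic limit for the information matrix. It therefore excludes random shocks that affect the information of the whole network, and strong feedback from aggregate activity. We ask what remains true when the three assumptions are deleted.

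\subsection{Literature Review and Related Work}

Counting process models for interaction data with constant coefficients were developed in \cite{Butts,PW}; see \cite{SYY} for $m$-dependent senders. The work that followed \cite{KMP} obtains uniform control and specification tests from network versions of mixing and $m$-dependence \cite{K21,KMP24}, or adds degree parameters while keeping a deterministic limiting information \cite{Chen}. We know of no pointwise limit theorem for this model that is free of such conditions.

The obstacle is familiar from adaptively collected data. Lai and Wei \cite{LW} showed that least squares is asymptotically normal if the information matrix stabilizes, and that normality can fail otherwise; see \cite{Leiner} for recent work with random limits. Predictable weights can restore a normal limit \cite{Desh,Hadad,ZJM,YKZ}. The closest results to ours are the additive correction of \cite{Desh} and the estimating equations of \cite{YKZ}, both for parametric linear models. For general vector covariates, the pivot in \cite{YKZ} multiplies the estimation error by a matrix that depends on the noise, and efficiency is in general lost when least squares is also valid. Estimators with a variance fixed in advance come from sequential analysis \cite{LS}, and have been used for kernel estimation in scalar autoregressions \cite{AP}. We borrow both ideas. Further tools are credited where they are used.

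\subsection{Our Work}

Our main result, Theorem \ref{thm:main}, gives the limit law of \cite{KMP} for a corrected local polynomial likelihood estimator. It assumes no exchangeability, no weak dependence and no law of large numbers, either across pairs or over time. It covers every linear contrast and every integer order of smoothness, and the random bias term of \cite{KMP} disappears. The new ingredient is a predictable weight that reproduces all relevant moments of a given kernel and, at the same time, a prescribed variance, whatever the covariates do. It agrees asymptotically with the likelihood weight whenever the information is stable, so that no efficiency is lost in that case.

Two further results concern the estimator without correction. Theorem \ref{thm:stable} extends the theorem of \cite{KMP} to every design whose information in the smoothing window can be predicted at the start of the window. Theorem \ref{thm:carleson} shows that some such condition, or else a correction, is necessary, and describes where and by how much normality can fail.

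Section \ref{sec:model} contains the model, the estimators and the results. The proofs are in Section \ref{sec:proofs}, and two deterministic lemmas are proved in the appendix.

\section{Link-based dynamic models}
\label{sec:model}

\subsection{The model}

Time runs through $[0,1]$. Let $L_n$ be the set of ordered or unordered pairs $e=(i,j)$ of $n$ actors; we mostly suppress the index $n$. With respect to a filtration $(\cF_s)$ satisfying the usual conditions, $(N_e)_{e\in L_n}$ is a multivariate counting process with intensities
\[
\lambda_e(s)=C_e(s)\exp\big(\theta_0(s)^TX_e(s)\big).
\]
The selectors $C_e\in\{0,1\}$ and the covariates $X_e\in\IR^q$ are observed, predictable and locally bounded. We call them the \emph{design}. The function $\theta_0$ is deterministic and bounded, and $M_e=N_e-\int_0^\cdot\lambda_e(s)\,ds$. Networks with persistent links are covered by treating additions and deletions of links separately, as in \cite{KMP}.

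Let $l_n>0$ be a deterministic normalization, for instance the expected number of active pairs. For a fixed $\delta>0$ put
\[
A_n(s)=\frac1{l_n}\sum_e\lambda_e(s)X_e(s)X_e(s)^T,\qquad
G_n(s)=\frac1{l_n}\sum_e\lambda_e(s)\exp(\delta\|X_e(s)\|).
\]
None of our estimators or confidence sets depends on $l_n$ or $\delta$. Norms are Euclidean or operator norms, $\succeq$ is the order of symmetric matrices, and $|J|$ is the Lebesgue measure of a set $J$.

A pair $(t,h)$ is a \emph{window} if $[t-2h,t+h]\subset[0,1]$. For a given window we write $m=l_nh$, $u_s=(s-t)/h$, $A(u)=A_n(t+uh)$ and $G(u)=G_n(t+uh)$. The quantities
\[
\bar A=\int_{-2}^{-1}A(u)\,du,\qquad
D=D(t,h)=\sup_{|u|\le1}\Big\|\int_{-1}^u(A(v)-\bar A)\,dv\Big\|
\]
describe the information just before time $t-h$, and how far the information on $[t-h,t+h]$ departs from it.

\subsection{Estimation in time-varying coefficient models}

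Let $K$ be a bounded probability density that vanishes outside $[-1,1]$. Fix a degree $p\ge0$ and put $k=p+1$, $P(u)=(1,u,\dots,u^p)^T$ and $\Psi(u)=P(u)\otimes I_q$. The local log-likelihood is
\[
\ell(\beta)=\sum_e\int K(u_s)\Big\{\beta^T\Psi(u_s)X_e(s)\,dN_e(s)-C_e(s)\exp\big(\beta^T\Psi(u_s)X_e(s)\big)\,ds\Big\}.
\]
Let $\hat\beta$ be a measurable maximizer over a fixed closed ball $\mathcal B$ with center $0$ and radius at least $1+\sup\|\theta_0\|$. Define $\tilde\beta$ in the same way with $\lambda_e(s)\,ds$ in place of $dN_e(s)$. Their first $q$ coordinates are denoted by $\hat\theta$ and $\tilde\theta$. For $p=0$, these are the estimator of \cite{KMP} and the random centering used in its proof.

Put $H_j=\int_{-1}^1K^j\Psi A\Psi^T\,du$ for $j=0,1,2$, and
\[
\hat H_j=\frac1m\sum_e\int_{t-h}^{t+h}K(u_s)^j\,\Psi(u_s)X_e(s)X_e(s)^T\Psi(u_s)^T\,dN_e(s).
\]
We abbreviate $H=H_1$, $V=H_2$, $\hat H=\hat H_1$ and $\hat V=\hat H_2$. Throughout, $\Gamma$ is a fixed $r\times q$ matrix of rank $r$, and $\Gamma_0=(\Gamma,0,\dots,0)$ has $kq$ columns. The studentized estimator is
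\[
Z(t,h)=\sqrt m\,\big(\Gamma_0\hat H^{-1}\hat V\hat H^{-1}\Gamma_0^T\big)^{-1/2}\,\Gamma(\hat\theta-\tilde\theta),
\]
with $Z=0$ if $\hat V$ is singular.

The equivalent kernel \cite{FG} is the first coordinate $K_p(u)$ of $(\int KPP^T)^{-1}P(u)K(u)$. Write
\[
\mu_a=\int u^aK_p(u)\,du,\qquad \nu_u=\int_u^1K_p(v)^2\,dv,\qquad \nu=\nu_{-1}.
\]
Then $\mu_0=1$ and $\mu_1=\dots=\mu_p=0$. If $\int uK(u)\,du=0$, then $K_0=K_1=K$.

\subsection{The corrected estimator}
\label{sec:corrected}

Let $\theta^\circ$ be the local constant estimator computed with the uniform kernel on $[t-2h,t-h]$. It is $\cF_{t-h}$-measurable. Let $B(u)$ be $A(u)$ with $\theta^\circ$ in place of $\theta_0(t+uh)$, and put
\[
\bar B=\int_{-2}^{-1}B(u)\,du,\qquad \tilde B(u)=\bar B^{-1/2}B(u)\bar B^{-1/2}.
\]
For a predictable $q\times q$ weight $w(u)$, $u>-1$, and $W=\bar B^{-1/2}w\bar B^{-1/2}$, define
\begin{equation}
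\label{eq:check}
\check\theta=\hat\theta+\frac1m\sum_e\int_{t-h}^1W(u_s)X_e(s)\Big\{dN_e(s)-C_e(s)\exp\big(\hat\beta^T\Psi(u_s)X_e(s)\big)\,ds\Big\}.
\end{equation}
We want $w\tilde B$ to have the moments of $K_p$, and the noise to have the variance that belongs to $K_p$. What is still missing at time $u$ is recorded by
\[
\Delta_a(u)=\mu_aI-\int_{-1}^uv^aw\tilde B\,dv\quad(0\le a\le k),\qquad
R(u)=\nu I-\int_{-1}^uw\tilde Bw^T\,dv .
\]
These matrices must be steered to zero without knowledge of the future of $\tilde B$, which may be nearly singular at unforeseen instants. The next lemma deals with such instants. It is proved in the appendix.

\begin{lemma}
\label{lem:steer}
There is a constant $c_0\ge2$, depending only on $k$, and a rule that assigns to matrices $\Delta_0,\dots,\Delta_k$ and a Borel set $\cU\subset(1,2]$ a matrix function $y$ on $(1,2]$ with the following properties.
\begin{enumerate}
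\item $y$ vanishes outside $\cU$, and $\|y(u)\|\le c_0\max_a\|\Delta_a\|$.
\item If $|(1,2]\setminus\cU|\le1/c_0$, then $\int_1^2u^ay(u)\,du=\Delta_a$ for $0\le a\le k$.
\item If the $\Delta_a$ are known at time $1$ and $\cU$ is predictable, then $y$ is predictable.
\end{enumerate}
\end{lemma}

Put $c_1=2^{k+1}c_0$ and $\rho=9c_1^4$, and let $\cU=\{u>1:\tilde B(u)\succeq u^{-1/2}I\}$ be the set of usable instants. The weight is built in three steps, and is zero wherever it is not specified.

\textbf{Step 1 (follow the likelihood).} Use $w(u)=K_p(u)I$ up to the first time $\tau$ at which one of the inequalities
\begin{equation}
\label{eq:stop}
\|R(u)-\nu_uI\|<\nu_u/2,\qquad \max_a\|\Delta_a(u)\|<3\sqrt{\nu_u}
\end{equation}
fails. They hold at $u=-1$, since $|\mu_a|\le\sqrt{2\nu}$, and they fail at $u=1$. So $\tau\le1$.

\textbf{Step 2 (repair the moments).} For $j=1,2,\dots$ apply Lemma \ref{lem:steer} to the matrices $\rho^{-ja}\Delta_a(\rho^j)$ and the set $(\rho^{-j}\cU)\cap(1,2]$. With the resulting function $y_j$, use
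\[
w(u)=\rho^{-j}y_j(\rho^{-j}u)\,\tilde B(u)^{-1}\qquad\text{on }\cU\cap(\rho^j,2\rho^j].
\]
The step ends at the first time $\sigma$ of the form $2\rho^j$ at which all $\Delta_a$ vanish.

\textbf{Step 3 (spend the remaining variance).} Let $u^*$ be the first $u$ with $|\cU\cap(\sigma,u]|=1$, and use
\[
w(u)=\varsigma(u)R(\sigma)^{1/2}\tilde B(u)^{-1/2}\qquad\text{on }\cU\cap(\sigma,u^*].
\]
We show below that $R(\sigma)\succeq0$. The signs $\varsigma$ keep $\Xi(u)=\int_\sigma^u\varsigma\tilde B^{1/2}\Ind_{\cU}\,dv$ small. For $\sigma+ih<u\le\sigma+(i+1)h$, $i\ge0$, take $\varsigma(u)=-1$ if $\tr\{\Xi(\sigma+ih)\tilde B(u)^{1/2}\}>0$, and $\varsigma(u)=1$ otherwise.

If $\bar B$ is singular we put $W=0$. If the steps are not finished when the observation period ends, we put $\check\theta=\hat\theta$. Step 3 is a data-based form of the variance completion used in proofs of martingale central limit theorems \cite{Bolt,BO}. It adds no information and only makes the variance exact.

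\subsection{Assumptions}

The main result is stated for a fixed point $t=t_0\in(0,1)$ and bandwidths $h=h_n$. We keep the labels (A1)--(A7) for the assumptions of \cite{KMP}.

\textbf{(B1) Kernel, Bandwidth and Smoothness}\\
\emph{$K$ has bounded variation, $\theta_0$ is $k$ times continuously differentiable near $t_0$, and $h\to0$, $l_nh\to\infty$, $l_nh^{2k+1}=O(1)$.}

For $p=1$, the smoothness and the range of bandwidths are those of (A2) and (A3).

\textbf{(B2) Moment Condition}\\
\emph{For every fixed $L$, $\int_{-2}^LG(u)\,du=O_P(1)$.}

This holds if $\IE G_n(s)$ is bounded near $t_0$, which is a condition on marginal laws only.

\textbf{(B3) Identifiability}\\
\emph{With $\|A^{-1}\|=\infty$ for singular $A$,}
\[
\psi(M):=\sup_{u\ge-2}\ \limsup_{n\to\infty}\ \IP\big(\|A(u)^{-1}\|>M\big)\to0\qquad\text{as }M\to\infty.
\]

This is a sample version of (A5). Conditions (B2) and (B3) only fix orders of magnitude. They hold, for example, if the covariates are bounded, at most $O(l_n)$ pairs are active, and $A_n(s)\succeq cI$ near $t_0$. The matrix $A_n(s)$ need not converge or be continuous in $s$, and it may react to past events in any way.

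\subsection{The main asymptotic result}

\begin{theorem}
\label{thm:main}
Suppose that (B1)--(B3) hold, and put $b=\mu_k\theta_0^{(k)}(t_0)/k!$. Then $\bar B=\bar A+o_P(1)$, the quantities $\bar B$, $\bar B^{-1}$ and $u^*$ are $O_P(1)$, and
\begin{equation}
\label{eq:main}
\sqrt{l_nh}\,\big(\nu\,\Gamma\bar B^{-1}\Gamma^T\big)^{-1/2}\,\Gamma\big(\check\theta-\theta_0(t_0)-h^kb\big)\overset{\mathcal D}{\to}N(0,I_r).
\end{equation}
If in addition $D=o_P(1)$, then $\check\theta-\hat\theta=o_P\big((l_nh)^{-1/2}\big)$.
\end{theorem}

For $p=1$, $\Gamma=I$ and $\int uK(u)\,du=0$, the theorem says that
\[
\sqrt{l_nh}\;\bar B^{1/2}\Big(\check\theta-\theta_0(t_0)-\frac{h^2}2\,\theta_0''(t_0)\int u^2K(u)\,du\Big)\overset{\mathcal D}{\to}N\Big(0,\int K(u)^2du\;I_q\Big).
\]
This is the limit law of \cite{KMP}, including the optimal order $h\asymp l_n^{-1/5}$. The observable matrix $\bar B$ replaces the deterministic information $\Sigma$, and the bias is that of a kernel smoother applied directly to $\theta_0$. Only data within distance $O_P(h)$ of $t_0$ are used. The theorem establishes what is attainable asymptotically. We have not optimized $c_0$ and $\rho$, and the values given here are far too large for practical use.

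\subsection{The estimator without correction}

Conditions (B2) and (B3) look beyond $[t_0-h,t_0+h]$, and we do not claim that they follow from (A1)--(A7). The hypotheses of the next theorem do.

\begin{theorem}
\label{thm:stable}
Let $\theta_0$ be continuous at $t=t_0\in(0,1)$, and let $h\to0$ and $l_nh\to\infty$. Suppose that
\begin{equation}
\label{eq:size}
\int KG\,du+\|V^{-1}\|=O_P(1).
\end{equation}
\begin{enumerate}
\item[(a)] If $H-\bar H$ and $V-\bar V$ are $o_P(1)$ for some symmetric $\cF_{t_0-h}$-measurable matrices $\bar H$ and $\bar V$, then $Z(t_0,h)\overset{\mathcal D}{\to}N(0,I_r)$.
\item[(b)] Let $\theta_0$ be $k$ times continuously differentiable near $t_0$, and let $\beta_1$ have the blocks $h^a\theta_0^{(a)}(t_0)/a!$, $0\le a\le p$. Then
\[
\tilde\beta=\beta_1+h^kb_1+o_P(h^k),\qquad b_1=\frac1{k!}H^{-1}\int u^kK\Psi A\,du\;\theta_0^{(k)}(t_0).
\]
If $p=0$ and $\theta_0$ is twice continuously differentiable, the remainder is $h^2b_2+o_P(h^2)$ with
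\[
b_2=\frac12H^{-1}\int K(u)\big\{u^2A(u)\theta_0''(t_0)-T_u[b_1-u\theta_0'(t_0)]\big\}\,du .
\]
Here $T_u[x]=l_n^{-1}\sum_e\lambda_eX_e(x^TX_e)^2$, evaluated at time $t_0+uh$.
\end{enumerate}
\end{theorem}

Under (A1)--(A7), with $p=0$ and $\delta$ small, $\IE\int KG\,du$ is bounded by the first conditions in (A4) and (A6). Lemmas 4.4 and 4.6 of \cite{KMP}, together with \eqref{eq:Fprime} below, give $H\to\Sigma$ and $V\to\Sigma\int K^2$ in probability. So Theorem \ref{thm:stable} covers the setting of \cite{KMP}. (For $X_e\equiv C_e\equiv1$, part (b) gives the bias $+\frac12h^2\Sigma^{-1}v$ in their notation. The opposite sign in the arXiv statement of their theorem appears to be a misprint.) For kernels of bounded variation, the hypothesis of (a) follows from $D=o_P(1)$, see \eqref{eq:bv}.

To see what happens without any stability, call a model \emph{$\Lambda$-bounded} if, for all $e$ and $s$,
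\[
\|X_e(s)\|\le\Lambda,\qquad \sum_eC_e(s)\le\Lambda l_n,\qquad A_n(s)\succeq\Lambda^{-1}I,\qquad \|\theta_0(s)\|\le\Lambda,
\]
and $\theta_0$ is $\Lambda$-Lipschitz. With $\xi\sim N(0,I_r)$, let
\[
\err(t,h)=\sup_f|\IE f(Z(t,h))-\IE f(\xi)|,
\]
where $f$ ranges over the $C^3$ functions whose derivatives of orders $1$, $2$ and $3$ have norm at most one. Let $\mathcal J_n$ be the set of half-open dyadic intervals $J\subset[0,1)$ with $|J|\ge4/l_n$. Let $\cW_J$ be the set of windows with $t\in J$ and $|J|/4<h\le|J|/2$.

\begin{theorem}
\label{thm:carleson}
Let $K$ have bounded variation. The positive constants $c$ and $C$ below depend only on $K$, $p$, $\Gamma$, $\Lambda$ and $\mathcal B$.
\begin{enumerate}
\item[(a)] In every $\Lambda$-bounded model, for every $n$ and every $J_0\in\mathcal J_n$,
\[
\sum_{J\in\mathcal J_n,\,J\subset J_0}|J|\sup_{\cW_J}\err^2\le C|J_0| .
\]
The same inequality holds almost surely with $D$ in place of $\err$.
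\item[(b)] Let $q=1$, $p=0$ and $\Gamma=1$. Let $\alpha_J\ge0$, $J\in\mathcal J_n$, be any numbers with
\begin{equation}
\label{eq:carleson}
\sum_{J\subset J_0}|J|\alpha_J^2\le|J_0|\qquad\text{for all }J_0\in\mathcal J_n .
\end{equation}
Then there is a $2$-bounded model with $l_n=|L_n|$ in which, for all $J$ and all $(t,h)\in\cW_J$,
\[
\err(t,h)\ge-\IE Z(t,h)\ge c\,\alpha_J-C(l_nh)^{-1/2},\qquad \IE Z(t,h)^2\le C .
\]
In this model $\theta_0\equiv0$ and $C_e\equiv1$, all pairs share one covariate $X$, and $X(s)^2$ is uniform on $[1,2]$ for every $s$.
\end{enumerate}
\end{theorem}

Inequality \eqref{eq:carleson} is Carleson's condition. The models in (b) have $\tilde\theta=0$ and satisfy (A1), (A3)--(A6), (B2) and (B3). Given bandwidths with $h\to0$ and $l_nh\to\infty$, take $\alpha_J=1$ for all $J$ of the matching length and $\alpha_J=0$ otherwise. Then $Z(t,h)$ fails to converge to $N(0,1)$ at \emph{every} $t\in(0,1)$. So (A7) cannot simply be deleted from the theorem of \cite{KMP}, even after studentization. If instead $\alpha_J^2=\frac12\Ind(t_0\in J)$, then \emph{every} bandwidth sequence fails at the point $t_0$. Theorem \ref{thm:main} applies to both designs.

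\section{Proofs of Theorems \ref{thm:main}--\ref{thm:carleson}}
\label{sec:proofs}

The constants $c$ and $C$ may change from line to line. Put $\eta_\beta(u)=\Psi(u)^T\beta-\theta_0(t+uh)$. For a predictable, locally bounded weight $W$ with $q$ columns, define
\begin{align*}
S_W&=\frac1{\sqrt m}\sum_e\int W(u_s)X_e(s)\,dM_e(s),\\
F_W(\beta)&=\frac1m\sum_e\int W(u_s)X_e(s)\big\{\exp\big(\eta_\beta(u_s)^TX_e(s)\big)-1\big\}\lambda_e(s)\,ds .
\end{align*}
The martingales $M_e$ are orthogonal, so $S_W$ has predictable variation $\langle S_W\rangle=\int WAW^Tdu$. We have $x^j\exp(\delta x/2)\le C_j\exp(\delta x)$ for $x\ge0$. Hence, if $\|\eta_\beta\|\le\eta\le\delta/2$ on the support of $W$, Taylor's formula gives
\begin{equation}
\label{eq:taylor}
\Big\|F_W(\beta)-\int WA\,\eta_\beta\,du\Big\|\le C\eta^2\int\|W\|G\,du .
\end{equation}
For a function $\phi$ with total variation $\mathrm{TV}(\phi)$, integration by parts gives
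\begin{equation}
\label{eq:bv}
\sup_{|u|\le1}\Big\|\int_{-1}^u\phi\,(A-\bar A)\,dv\Big\|\le\big(\|\phi\|_\infty+\mathrm{TV}(\phi)\big)D .
\end{equation}

\begin{fact}
\label{fact}
If $\langle S_W\rangle$ is $O_P(1)$ or $o_P(1)$, then so is $S_W$. If $\langle S_W\rangle\to I$ in probability and $\int\|W\|^3G\,du=o_P(\sqrt m)$, then $S_W\overset{\mathcal D}{\to}N(0,I)$.
\end{fact}

These are Lenglart's inequality and Rebolledo's theorem at a single time point \cite[Section II.5]{ABGK}. The last hypothesis bounds the compensated sum of the cubed jumps and so implies the Lindeberg condition.

\subsection{The local likelihood estimator}

Write $S=S_{K\Psi}$ and $F=F_{K\Psi}$. The gradient of $\ell/m$ is $m^{-1/2}S-F(\beta)$, and the corresponding gradient for $\tilde\beta$ is $-F(\beta)$. Let $\beta_0$ have the blocks $\theta_0(t),0,\dots,0$, and put
\[
\omega=\sup_{|u|\le1}\|\theta_0(t+uh)-\theta_0(t)\|,\qquad \zeta=\omega+m^{-1/2}\|S\| .
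\]

\begin{lemma}
\label{lem:roots}
For every $M$ there are $c,C>0$ such that, on the event where $\int KG\,du+\|H^{-1}\|\le M$ and $\zeta\le c$,
\begin{equation}
\label{eq:lin}
\|\hat\beta-\beta_0\|\le C\zeta,\qquad \|\sqrt m(\hat\beta-\tilde\beta)-H^{-1}S\|\le C\zeta\|S\|,
\end{equation}
and, whenever $\|\beta-\beta_0\|\le c$,
\begin{equation}
\label{eq:newton}
\|\tilde\beta-\beta+H^{-1}F(\beta)\|\le C(\omega+\|\beta-\beta_0\|)\|F(\beta)\| .
\end{equation}
\end{lemma}

\begin{proof}
For small $\omega+\|\beta-\beta_0\|$, the argument for \eqref{eq:taylor} gives
\begin{equation}
\label{eq:Fprime}
\|F(\beta_0)\|\le C\omega,\qquad \|F'(\beta)-H\|\le C(\omega+\|\beta-\beta_0\|).
\end{equation}
So, for small $\omega$, we have $\|H^{-1}F'-I\|\le1/2$ on a closed ball around $\beta_0$ of some fixed radius at most one. On this ball,
\begin{equation}
\label{eq:inverse}
\|\beta-\beta'\|\le2M\|F(\beta)-F(\beta')\| .
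\end{equation}
If $\omega+\|y\|\le c$, the map $\beta\mapsto\beta+H^{-1}(y-F(\beta))$ is a contraction of the ball, so $F(\beta)=y$ has a solution there. At this solution $F'$ is positive semidefinite and invertible. By concavity, the solutions for $y=m^{-1/2}S$ and $y=0$ are the unique maximizers $\hat\beta$ and $\tilde\beta$. Now \eqref{eq:inverse} gives $\|\hat\beta-\beta_0\|\le C\zeta$ and $\|\tilde\beta-\beta_0\|\le C\omega$. For any $\beta$ in the ball, \eqref{eq:Fprime} and \eqref{eq:inverse} give
\[
\|F(\beta)-H(\beta-\tilde\beta)\|\le C(\omega+\|\beta-\beta_0\|)\|\beta-\tilde\beta\|\le C(\omega+\|\beta-\beta_0\|)\|F(\beta)\| .
\]
This proves \eqref{eq:newton}, and the choice $\beta=\hat\beta$ proves the rest of \eqref{eq:lin}.
\end{proof}

For positive definite $H$ and $V$, put
\[
Q(H,V)=(\Gamma_0H^{-1}VH^{-1}\Gamma_0^T)^{-1/2}\,\Gamma_0H^{-1}.
\]
This map is Lipschitz on compact sets of positive definite pairs. Moreover $Q(H,V)VQ(H,V)^T=I$ and $Z=Q(\hat H,\hat V)\hat H\sqrt m(\hat\beta-\tilde\beta)$.

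\begin{proof}[Proof of Theorem \ref{thm:stable}]
Since $V\preceq\|K\|_\infty H$, condition \eqref{eq:size} shows that $H$, $V$ and their inverses are $O_P(1)$. By Fact \ref{fact}, $S=O_P(1)$. Lemma \ref{lem:roots} therefore gives
\begin{equation}
\label{eq:bahadur}
\hat\beta-\beta_0=o_P(1),\qquad \sqrt m(\hat\beta-\tilde\beta)=H^{-1}S+o_P(1).
\end{equation}
(a) The entries of $\hat H-H$ and $\hat V-V$ are stochastic integrals with predictable variation at most $Cm^{-1}\int KG\,du$, so they are $o_P(1)$. Hence $Z=\bar QS+o_P(1)$, where $\bar Q=Q(\bar H,\bar V)$, or $\bar Q=0$ if this is undefined. As $\bar Q$ is $\cF_{t_0-h}$-measurable, $\bar QS=S_{\bar QK\Psi}$. Its predictable variation $\bar QV\bar Q^T$ tends to $I$, and Fact \ref{fact} applies.

(b) Uniformly on bounded sets,
\begin{equation}
\label{eq:eta1}
\eta_{\beta_1}(u)=-h^ku^k\theta_0^{(k)}(t_0)/k!+o(h^k).
\end{equation}
By \eqref{eq:taylor}, $F(\beta_1)=-h^kHb_1+o_P(h^k)$, and \eqref{eq:newton} gives the first claim. For the second, take $\beta=\theta_0(t_0)+hb_1$. Then $\eta_\beta(u)=h\{b_1-u\theta_0'(t_0)\}-\frac12h^2u^2\theta_0''(t_0)+o(h^2)$. Expanding the exponential to second order,
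\[
F(\beta)=\int K\big\{A\eta_\beta+\tfrac12T_u[\eta_\beta(u)]\big\}\,du+O_P(h^3)=-h^2Hb_2+o_P(h^2),
\]
because the term of order $h$ vanishes by the definition of $b_1$. Apply \eqref{eq:newton} again.
\end{proof}

\subsection{The corrected estimator}

In this subsection (B1)--(B3) are in force.

\begin{lemma}
\label{lem:pilot}
Condition \eqref{eq:size} holds, and $\hat\beta-\beta_1=O_P(m^{-1/2})$. The matrices $\bar A$, $\bar B$ and their inverses are $O_P(1)$, and for every fixed $L$,
\begin{equation}
\label{eq:AB}
\int_{-2}^L\|B-A\|\,du=o_P(1).
\end{equation}
\end{lemma}

\begin{proof}
By (B3) and Fatou's lemma, for each bounded interval $J\subset[-2,\infty)$,
\begin{equation}
\label{eq:fatou}
\limsup_n\IE\,\big|\{u\in J:\|A(u)^{-1}\|>M\}\big|\le\psi(M)|J| .
\end{equation}
If for $J=[-1,1]$ this set has measure at most $x$, then $V\succeq M^{-1}(\int K^2\Psi\Psi^Tdu-CxI)$. Take $x$ small and then $M$ large. Markov's inequality gives $V^{-1}=O_P(1)$, and with (B2) we obtain \eqref{eq:size}. The rate of $\hat\beta$ follows from \eqref{eq:bahadur}, Theorem \ref{thm:stable}(b) and $h^k=O(m^{-1/2})$.

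In the same way $\bar A$ and $\bar A^{-1}$ are $O_P(1)$. Lemma \ref{lem:roots}, applied to the pilot, then shows that $\theta^\circ\to\theta_0(t_0)$ in probability. With probability tending to one, $\|B(u)-A(u)\|\le C\|\theta^\circ-\theta_0(t_0+uh)\|G(u)$ on $[-2,L]$. This gives \eqref{eq:AB} and the claims on $\bar B$.
\end{proof}

\begin{lemma}
\label{lem:weights}
The three steps are well defined. Moreover $u^*=O_P(1)$, $\sup_u\|W(u)\|=O_P(1)$, and
\begin{equation}
\label{eq:balance}
\int u^aWA\,du=\mu_aI+o_P(1)\quad(0\le a\le k),\qquad \int WAW^Tdu=\nu\bar B^{-1}+o_P(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\epsilon=\sqrt{\nu_\tau}$. All quantities in \eqref{eq:stop} are continuous in $u$, so
\begin{equation}
\label{eq:attau}
\tfrac12\epsilon^2I\preceq R(\tau)\preceq\tfrac32\epsilon^2I,\qquad \max_a\|\Delta_a(\tau)\|\le3\epsilon .
\end{equation}

\emph{Step 2 never exceeds the remaining variance.} Let $J_j=(\rho^j,2\rho^j]$ and $z_j=\max_a\rho^{-ja}\|\Delta_a(\rho^j)\|$. We have
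\begin{equation}
\label{eq:block}
\int_{J_j}u^aw\tilde B\,du=\rho^{ja}\int_1^2x^ay_j(x)\,dx,\qquad \|y_j\|\le c_0z_j .
\end{equation}
Hence $z_{j+1}\le(1+2^kc_0)z_j\le c_1z_j$. Since $z_1\le3\epsilon$ and $c_1\ge4c_0$, it follows that $\|y_j\|\le\frac34\epsilon c_1^j$. On $\cU\cap J_j$ we have $\|\tilde B^{-1}\|\le(2\rho^j)^{1/2}$. Therefore $\|w\|\le\epsilon$ on $J_j$, and
\[
\Big\|\int_{J_j}w\tilde Bw^Tdu\Big\|\le\rho^j\cdot\rho^{-2j}\cdot\tfrac9{16}\epsilon^2c_1^{2j}\cdot(2\rho^j)^{1/2}\le3^{-j}\epsilon^2 .
\]
These bounds sum to $\epsilon^2/2$. By \eqref{eq:attau}, $0\preceq R(\sigma)\preceq\frac32\epsilon^2I$ on every sample path. So Step 3 is well defined, and there $\|w(u)\|\le2\epsilon u^{1/4}$.

\emph{The construction ends at a time of order one.} Let $\pi_j=|J_j\setminus\cU|/|J_j|$. A point $u\in J_j$ lies in $\cU$ if $B(u)\succeq\rho^{-j/2}\bar B$. This holds if
\[
\|\bar B\|\le\tfrac12\rho^{j/4},\qquad \|A(u)^{-1}\|\le\rho^{j/4},\qquad \|B(u)-A(u)\|\le\tfrac12\rho^{-j/4}.
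\]
By $\bar B=O_P(1)$, \eqref{eq:fatou} and \eqref{eq:AB}, we obtain $\lim_j\limsup_n\IE\pi_j=0$. Suppose that $\pi_j$ and $\pi_{j+1}$ are at most $1/c_0$. By Lemma \ref{lem:steer} and \eqref{eq:block}, Step 2 then ends by time $2\rho^j$. Also $|\cU\cap J_{j+1}|\ge1$, so $u^*\le2\rho^{j+1}$. Markov's inequality gives $u^*=O_P(1)$. In particular, the construction ends within the observation period with probability tending to one, and $\sup\|W\|=O_P(1)$.

\emph{Moments and variance.} Step 3 contributes exactly $R(\sigma)$ to $\int w\tilde Bw^Tdu$, so this integral equals $\nu I$. Consider an interval of length $h$ in the definition of $\varsigma$. Each increment of $\Xi$ from its left end point has nonpositive Frobenius inner product with the value of $\Xi$ at that point. By the Cauchy--Schwarz inequality, the squared Frobenius norm of the increment is at most $h$ times the integral of $\tr\tilde B$ over the same range. Summing over the intervals,
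\[
\sup_{\sigma\le u\le u^*}\|\Xi(u)\|^2\le h\int_\sigma^{u^*}\tr\tilde B\,du=O_P(h).
\]
Since $\Delta_a(\sigma)=0$, integration by parts gives $\Delta_a(u^*)=-R(\sigma)^{1/2}\int_\sigma^{u^*}u^a\,d\Xi(u)=o_P(1)$. Now $WB=\bar B^{-1/2}w\tilde B\bar B^{1/2}$ and $WBW^T=\bar B^{-1/2}w\tilde Bw^T\bar B^{-1/2}$. This proves \eqref{eq:balance} with $B$ in place of $A$, and \eqref{eq:AB} permits the replacement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions on $\bar B$ and $u^*$ have been shown. By \eqref{eq:check},
\[
\check\theta=\hat\theta+m^{-1/2}S_W-F_W(\hat\beta).
\]
Uniformly on $[-1,u^*]$, we have $\eta_{\hat\beta}(u)=\Psi(u)^T(\hat\beta-\beta_1)+\eta_{\beta_1}(u)=O_P(m^{-1/2})$ by Lemma \ref{lem:pilot} and \eqref{eq:eta1}. Recall that $\mu_0=1$ and $\mu_1=\dots=\mu_p=0$. From \eqref{eq:taylor}, \eqref{eq:eta1} and \eqref{eq:balance} we get
\begin{equation}
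\label{eq:Fhat}
F_W(\hat\beta)=\hat\theta-\theta_0(t_0)+\int WA\,\eta_{\beta_1}du+o_P(m^{-1/2})=\hat\theta-\theta_0(t_0)-h^kb+o_P(m^{-1/2}).
\end{equation}
Thus
\begin{equation}
\label{eq:expansion}
\sqrt m\big(\check\theta-\theta_0(t_0)-h^kb\big)=S_W+o_P(1).
\end{equation}
The matrix $\check Q=(\nu\Gamma\bar B^{-1}\Gamma^T)^{-1/2}\Gamma$, taken to be zero if $\bar B$ is singular, is $\cF_{t_0-h}$-measurable and $O_P(1)$. So $\check QS_W=S_{\check QW}$. Its predictable variation tends to $I_r$ by \eqref{eq:balance}, and $\int\|\check QW\|^3G\,du=O_P(1)$ by (B2) and Lemma \ref{lem:weights}. Fact \ref{fact} gives \eqref{eq:main}.

Now let $D=o_P(1)$. By \eqref{eq:bv} and \eqref{eq:AB}, $\sup_{|u|\le1}\|\int_{-1}^u\phi(\tilde B-I)\,dv\|=o_P(1)$ for each $\phi$ of bounded variation. Hence
\[
R(\tau)=\epsilon^2I+o_P(1),\qquad \|\Delta_a(\tau)\|\le\int_\tau^1|K_p|\,du+o_P(1)\le\sqrt2\,\epsilon+o_P(1).
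\]
One of the inequalities \eqref{eq:stop} fails at $\tau$, and in either case $\epsilon=o_P(1)$ follows. The weight $w$ vanishes on $(\tau,1]$, and $K_p$ vanishes beyond $1$. Therefore, when the construction ends in time,
\[
\int(w-K_pI)\tilde B(w-K_pI)^Tdu=\int_\tau^1K_p^2\tilde B\,du+R(\tau)=o_P(1).
\]
By \eqref{eq:AB} and Fact \ref{fact}, $S_W=\bar B^{-1}S_{K_pI}+o_P(1)$. On the other hand, \eqref{eq:bv} gives
\[
H=\Big(\int KPP^Tdu\Big)\otimes\bar A+o_P(1),\qquad \int u^kK\Psi A\,du=\Big(\int u^kKP\,du\Big)\otimes\bar A+o_P(1).
\]
Insert these into \eqref{eq:bahadur} and Theorem \ref{thm:stable}(b), and take the first block. The result is
\[
\sqrt m\big(\hat\theta-\theta_0(t_0)-h^kb\big)=\bar A^{-1}S_{K_pI}+o_P(1).
\]
Comparison with \eqref{eq:expansion} completes the proof.
\end{proof}

\begin{remark}
The result does not rest on superefficiency at a fixed curve. Let $\theta_0$ depend on $n$, with derivatives of orders $0,\dots,k$ bounded uniformly. Then $\|\eta_{\beta_1}(u)\|\le Ch^k|u|^k$, and the proof up to the first equality in \eqref{eq:Fhat} is unchanged. So \eqref{eq:main} holds with $h^kb$ replaced by $-\int WB\,\eta_{\beta_1}du=O_P(h^k)$.
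\end{remark}

\subsection{The Carleson condition}

The first lemma is a version of Lindeberg's method with a completed variance; compare \cite{Bolt,BO}.

\begin{lemma}
\label{lem:smooth}
Let $Y_s=\sum_e\int_0^sy_e\,dM_e$, where the $y_e$ are bounded predictable $\IR^r$-valued processes and $\sum_e\lambda_e$ is bounded. For $f$ as in the definition of $\err$,
\[
|\IE f(Y_1)-\IE f(\xi)|\le\frac{3r}2\,\IE\|\langle Y\rangle_1-I\|+\frac16\,\IE\sum_e\int_0^1\|y_e\|^3\lambda_e\,ds .
\]
\end{lemma}

\begin{proof}
For $U\succeq0$ put $\phi(x,U)=\IE f(x+U^{1/2}\xi)$. By Gaussian interpolation, $\phi$ is continuously differentiable in $U$ on the cone $U\succeq0$, with gradient $\frac12\nabla_x^2\phi$. The process $\chi_s=(\|\langle Y\rangle_s\|-1)_+$ is adapted, nondecreasing and Lipschitz, and $U_s=(1+\chi_s)I-\langle Y\rangle_s\succeq0$. The chain rule for paths of finite variation gives
\begin{multline*}
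\IE\phi(Y_1,U_1)-\phi(0,I)=\frac12\IE\int_0^1\tr\nabla_x^2\phi\,d\chi_s\\
+\IE\sum_e\int_0^1\Big\{\phi(Y_{s-}+y_e,U_s)-\phi-y_e^T\nabla_x\phi-\tfrac12y_e^T\nabla_x^2\phi\,y_e\Big\}\lambda_e\,ds ,
\end{multline*}
where omitted arguments are $(Y_{s-},U_s)$. The braces are bounded by $\|y_e\|^3/6$, and the first term on the right by $r\IE\chi_1/2$. Finally, $\chi_1\le\|\langle Y\rangle_1-I\|$ and $|\phi(x,U_1)-f(x)|\le\frac12\tr U_1\le r\|\langle Y\rangle_1-I\|$.
\end{proof}

For an interval $J$, let $3J$ and $5J$ be the concentric intervals of three and five times its length. For $a\in L^2(\IR)$ define the seminorm
\[
\kappa_J(a)=\frac1{|J|}\inf_{z\in\IR}\ \sup_{x,y\in3J}\Big|\int_x^y(a(s)-z)\,ds\Big| .
\]
The next lemma is a classical estimate of Dorronsoro \cite{Dor} and Jones \cite{Jones}. A short proof is given in the appendix.

\begin{lemma}
\label{lem:jones}
$\sum_J|J|\kappa_J(a)^2\le C\|a\|_2^2$, where the sum is over all dyadic intervals.
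\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:carleson}(a)]
Fix $(t,h)\in\cW_J$, so that $m\ge1$. Put $\bar H=\int K\Psi\bar A\Psi^Tdu$ and $\bar V=\int K^2\Psi\bar A\Psi^Tdu$. We have $G\le C$, and the eigenvalues of $H$, $V$, $\bar H$ and $\bar V$ lie in $[c,C]$. Let
\[
\Upsilon=1+\|S\|+\sqrt m\sum_{j=0}^2\|\hat H_j-H_j\| .
\]
The martingales involved have bounded jumps and bounded predictable variation. By Bernstein's inequality for martingales \cite{vdG}, every moment of $\Upsilon$ is bounded. We claim that
\begin{equation}
\label{eq:quant}
\|Z\|\le C\Upsilon^2,\qquad \|Z-Q(H,V)S\|\le C\Upsilon^3(m^{-1/2}+\omega).
\end{equation}
On $\mathcal B$ we have $F'\succeq cI$. The optimality conditions for $\hat\beta$ and $\tilde\beta$ then give $c\|\hat\beta-\tilde\beta\|^2\le m^{-1/2}S^T(\hat\beta-\tilde\beta)$, so $\sqrt m\|\hat\beta-\tilde\beta\|\le C\|S\|$. The block matrix with rows $(\hat V,\hat H)$ and $(\hat H,\hat H_0)$ is positive semidefinite, so $\hat H\hat V^{-1}\hat H\preceq\hat H_0$. This proves the first bound. If $m^{-1/2}\Upsilon+\omega$ is below a small constant, the second bound follows from \eqref{eq:lin} and the Lipschitz property of $Q$. Otherwise it follows from the first bound.

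With $\bar Q=Q(\bar H,\bar V)$, inequality \eqref{eq:bv} gives $\|Q(H,V)-\bar Q\|\le CD$ and $\|\bar QV\bar Q^T-I\|\le CD$. Apply Lemma \ref{lem:smooth} to $\bar QS$, and use \eqref{eq:quant}, $\omega\le\Lambda h$ and the Cauchy--Schwarz inequality. This yields
\begin{equation}
\label{eq:errD}
\err(t,h)^2\le C\big\{\IE D(t,h)^2+(l_n|J|)^{-1}+|J|^2\big\}.
\end{equation}

Let $J\subset J_0$, and let $a_{ii'}$ be the entries of $A_n\Ind_{3J_0\cap[0,1]}$. Since $[t-2h,t+h]\subset3J\subset3J_0$ and $h>|J|/4$, the triangle inequality gives $D(t,h)\le12\sum_{i,i'}\kappa_J(a_{ii'})$. Lemma \ref{lem:jones} and $\|a_{ii'}\|_2^2\le C|J_0|$ prove the assertion on $D$. Multiply \eqref{eq:errD} by $|J|$, take the supremum over $\cW_J$, and sum over $J\subset J_0$. The last two terms give geometric series bounded by $C|J_0|$, because $4/l_n\le|J|\le1$.
\end{proof}

The lower bound uses the mechanism behind the negative bias of sample means under optimistic sampling \cite{SRR}: the information increases after positive noise.

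\begin{proof}[Proof of Theorem \ref{thm:carleson}(b)]
\emph{A feedback kernel.} Let $\gamma=\iint_{u<v}K(u)K(v)^2\,du\,dv>0$ and $M=\max(1,120\|K\|_\infty^2/\gamma)$. As in the standard proof of the duality between $H^1$ and BMO, put
\[
E_J=\Big\{x\in3J:\sum_{|J'|\le|J|}\alpha_{J'}^2\Ind_{3J'}(x)\le M\Big\}.
\]
Only intervals $J'\subset5J$ contribute on $3J$. By \eqref{eq:carleson}, the integral of the sum over $3J$ is thus at most $15|J|$, and $|3J\setminus E_J|\le15|J|/M$. By considering a longest $J$ with $x\in E_J$, we see that $\sum_J\alpha_J^2\Ind_{E_J}(x)\le M$ for all $x$. Define $g\ge0$ by
\[
g(x,s)^2=\frac1M\sum_J\frac{\alpha_J^2}{|J|}\,\Ind_{E_J}(x)\,\Ind(0<x-s\le|J|).
\]
Then $\int g(x,s)^2ds\le1$.

\emph{The model.} Let the $N_e$ be independent Poisson processes of rate one, with sum $N$. Let $\xi_0$ be an independent standard normal variable that is $\cF_0$-measurable. Put
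\[
Y(x)=\xi_0+l_n^{-1/2}\int_{[0,x)}g(x,s)\,(dN(s)-l_n\,ds),\qquad X(x)=\big\{1+\Phi_x(Y(x))\big\}^{1/2},
\]
where $\Phi_x$ is the distribution function of $Y(x)$. The process $X$ is predictable, and $X(x)^2$ is uniform on $[1,2]$. With $\theta_0\equiv0$, $C_e\equiv1$ and $X_e=X$, this is a $2$-bounded model.

Let $\varphi$ be the standard normal density. The variable $Y(x)-\xi_0$ is centered with variance at most one. Chebyshev's inequality gives $\Phi_x'(y)\ge\frac34\varphi(|y|+2)$ and $\IP(|Y(x)|\le2)\ge\frac12$. Hence
\begin{equation}
\label{eq:increase}
\IE\big\{\Phi_x(Y(x)+z)-\Phi_x(Y(x))\big\}\ge\tfrac38\varphi(5)\min(z,1)\qquad(z\ge0).
\end{equation}

\emph{The mean of $Z$.} Fix $(t,h)\in\cW_J$. Here $\omega=0$ and $Q(H,V)=V^{-1/2}$. By \eqref{eq:quant}, $\IE Z^2\le C$ and $|\IE Z-\IE(V^{-1/2}S)|\le Cm^{-1/2}$. Let $V_u$ be the value of $V=\int K(v)^2X(t+vh)^2dv$ after a point is added to $N$ at time $t+uh$. The addition leaves $X(t+uh)$ unchanged and raises $Y(x)$ by $l_n^{-1/2}g(x,t+uh)$. So $\nu\le V\le V_u\le2\nu$.

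The Mecke formula \cite[Theorem 4.1]{LP} states that $\IE\int f(s,N)\,dN(s)=l_n\int\IE f(s,N+\delta_s)\,ds$ for $f\ge0$, where $\delta_s$ is the point mass at $s$. We apply it conditionally on $\xi_0$, and then use $X\ge1$ and \eqref{eq:increase}:
\begin{align*}
-\IE(V^{-1/2}S)&=\sqrt m\int K(u)\,\IE\big[X(t+uh)\big(V^{-1/2}-V_u^{-1/2}\big)\big]\,du\\
&\ge c\sqrt m\iint K(u)K(v)^2\min\big\{l_n^{-1/2}g(t+vh,t+uh),1\big\}\,du\,dv .
\end{align*}
Recall that $2h\le|J|<4h$ and $\alpha_J\le1$. If $-1\le u<v\le1$ and $t+vh\in E_J$, the minimum is therefore at least $\alpha_J(4Mm)^{-1/2}$. The set of $v\in[-1,1]$ with $t+vh\notin E_J$ has measure at most $60/M$. So
\[
-\IE(V^{-1/2}S)\ge\frac{c\,\alpha_J}{2\sqrt M}\Big(\gamma-\frac{60\|K\|_\infty^2}M\Big)\ge\frac{c\,\gamma}{4\sqrt M}\,\alpha_J .
\]
Since $f(x)=x$ is an admissible test function, the proof is complete.
\end{proof}

\section{Appendix}

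\subsection{Proof of Lemma \ref{lem:steer}}

We plan repeatedly, each time over a horizon that matches the size of the remaining error. The scaling is that of finite-time stabilization of a chain of integrators \cite{BB}.

If all $\Delta_a$ vanish, take $y=0$. Otherwise rescale so that $\max_a\|\Delta_a\|=2^{-k}4^{-k-1}$, and undo the scaling at the end. Let $g_0,\dots,g_k$ be the polynomials of degree at most $k$ with $\int_0^1x^ag_j(x)\,dx=\Ind(a=j)$ for $0\le a,j\le k$. Put $c_2=\max_{[0,1]}\sum_j|g_j|\ge1$ and $c_0=2^k4^{k+1}c_2$. During the construction we add $(2,\infty)$ to $\cU$, and at the end we restrict $y$ to $(1,2]$.

Let $\cL$ be the linear map on polynomials of degree at most $k$ that sends $x^a$ to $\Delta_a$, and let $\cL_u(\phi)=\cL(\phi)-\int_1^u\phi y\,dx$. Starting from $u_0=1$, define
\[
r_i=\max_{0\le a\le k}\big\|\cL_{u_i}\big((\cdot-u_i)^a\big)\big\|^{1/(a+1)},\qquad u_{i+1}=u_i+r_i,
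\]
and on $(u_i,u_{i+1}]$ put $y=\Ind_{\cU}\,y_i^*$, where
\[
y_i^*(x)=\sum_{j=0}^kr_i^{-j-1}g_j\Big(\frac{x-u_i}{r_i}\Big)\cL_{u_i}\big((\cdot-u_i)^j\big).
\]
The interval is empty if $r_i=0$. Put $y=0$ wherever it has not been defined. Then $\|y_i^*\|\le c_2$, which gives property 1. The times $u_i$ are stopping times, and $u_{i+1}$ and $y_i^*$ are known at time $u_i$. This gives property 3.

By the choice of the $g_j$, we have $\int_{u_i}^{u_{i+1}}\phi y_i^*\,dx=\cL_{u_i}(\phi)$. So $\cL_{u_{i+1}}(\phi)$ is the integral of $\phi y_i^*$ over $(u_i,u_{i+1}]\setminus\cU$. If $s_i$ is the measure of this set, then
\[
\big\|\cL_{u_{i+1}}\big((\cdot-u_{i+1})^a\big)\big\|\le c_2s_ir_i^a\le\max(2^kc_2s_i,\,r_i/2)^{a+1}.
\]
Hence $r_{i+1}\le r_i/2+2^kc_2s_i$. The normalization gives $r_0\le1/4$. If $|(1,2]\setminus\cU|\le1/c_0$, summation over $i$ yields
\[
\sum_ir_i\le2r_0+2^{k+1}c_2/c_0\le1 .
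\]
Thus $u_i$ increases to some $u_\infty\le2$ and $r_i\to0$. By continuity $\cL_{u_\infty}=0$, which is property 2. \qed

\subsection{Proof of Lemma \ref{lem:jones}}

Expand $a=\sum_{i\in\mathbb Z}d_i$ with $d_i=\sum_{|J'|=2^{-i}}a_{J'}\mathsf h_{J'}$, where the $\mathsf h_{J'}$ are the $L^2$-normalized Haar functions. We claim that
\begin{equation}
\label{eq:schur}
\sum_{|J|=2^{-j}}|J|\kappa_J(d_i)^2\le C2^{-|i-j|}\|d_i\|_2^2 .
\end{equation}
If $i\ge j$, at most two Haar functions contribute to $\int_x^yd_i$, each by at most $|a_{J'}||J'|^{1/2}$. So $|J|\kappa_J(d_i)^2\le4\cdot2^{j-i}\sum_{J'\subset3J}a_{J'}^2$, and \eqref{eq:schur} follows.

If $i<j$, then $\kappa_J(\mathsf h_{J'})=0$ unless one of the three jumps of $\mathsf h_{J'}$ is interior to $3J$. This happens for at most six $J$ given $J'$, and for at most three $J'$ given $J$. In that case $\kappa_J(\mathsf h_{J'})\le3|J'|^{-1/2}$, and \eqref{eq:schur} follows again.

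Each $\kappa_J$ is a continuous seminorm on $L^2$. The inequalities of Minkowski and Young give
\[
\sum_J|J|\kappa_J(a)^2\le C\sum_j\Big(\sum_i2^{-|i-j|/2}\|d_i\|_2\Big)^2\le C\|a\|_2^2 .
\]
This proves the lemma. \qed

\end{document}
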